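\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{T}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal two-weight testing on Banach lattices]{Optimal two-weight testing for positive dyadic operators between arbitrary Banach lattices}
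\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 46E40}
\keywords{Banach lattice, two weights, testing conditions, sharp constants, Carleson embedding}

\begin{abstract}
Let $T(f\sigma)=\sum_Q\lambda_Q\int_Qf\dsigma\,1_Q$, where the $\lambda_Q$ are positive operators between Banach lattices $C$ and $D$. H\"anninen characterized the boundedness of $T:L^p_C(\sigma)\to L^q_D(\omega)$, $1<p\leq q<\infty$, by two $L^\infty$ testing constants $\ft,\ft^*$ when $C$ and $D^*$ have the Hardy--Littlewood property. We remove this assumption and prove that
\[
\norm{T}\leq 22\min_{s\in\{p,q\}}(p'\ft+\ft^*)^{1/s}(\ft+q\ft^*)^{1/s'}\leq 22\,(p'\ft+q\ft^*).
\]
Up to an absolute factor, the first bound is optimal for all values of $p,q,\ft,\ft^*$, already for real-valued functions.

We extend the characterization to all $p,q\in(1,\infty)$, and reduce the vector-valued inequality to real-valued ones for all $p\in(1,\infty)$ and $q\in(0,\infty)$. In the unweighted case we find the best constant, which is $pp'$. Finally, we show that bounded test functions cannot be replaced by constant ones. This answers the three questions posed in H\"anninen's paper.
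\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent\begin{tabular}{c p{0.76\textwidth}}
$\abs{e}_E$, $E_+$ & The norm and the positive cone of a real Banach lattice $E$.\\
$(e,e^*)$ & The pairing of $e\in E$ with $e^*\in E^*$.\\
$\cd$ & A finite family of dyadic cubes in $\br^d$. Sums and maxima over cubes run over $\cd$ unless otherwise indicated.\\
$\mu,\sigma,\omega$ & Locally finite Borel measures on $\br^d$.\\
$\av{f}^\mu_Q$ & The average $\mu(Q)^{-1}\int_Qf\dmu$, taken to be $0$ if $\mu(Q)=0$.\\
$M^\mu h$ & The real-valued maximal function $\max_Q\av{\abs{h}}^\mu_Q1_Q$.\\
$U_E$ & The strongly measurable $u:\br^d\to E_+$ with $\abs{u}_E\leq1$.\\
$p'$ & The conjugate exponent $p/(p-1)$.
\end{tabular}

\section{Introduction and the main results}

Throughout, $C$ and $D$ are Banach lattices and $\lambda_Q:C\to D$, $Q\in\cd$, are positive linear operators. Our object is the operator
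\[
T(f\sigma)=T_\lambda(f\sigma):=\sum_{Q}\lambda_Q\int_Qf\dsigma\,1_Q,
\]
and $\norm{T}$ stands for its norm between the Bochner spaces $L^p_C(\sigma)$ and $L^q_D(\omega)$. The adjoint is $T^*(g\omega):=\sum_Q\lambda_Q^*\int_Qg\domega\,1_Q$. Keeping only the cubes $Q\subseteq R$ in these sums gives the localized operators $T_R$ and $T_R^*$. The \emph{direct and dual $L^\infty$ testing constants} $\ft$ and $\ft^*$ are the best constants in
\begin{subequations}\label{eq:testing}
\begin{align}
\norm{T_R(f\sigma)}_{L^q_D(\omega)}&\leq\ft\,\norm{f}_{L^\infty_C(\sigma)}\,\sigma(R)^{1/p},\label{eq:direct}\\
\norm{T^*_R(g\omega)}_{L^{p'}_{C^*}(\sigma)}&\leq\ft^*\norm{g}_{L^\infty_{D^*}(\omega)}\,\omega(R)^{1/q'},\label{eq:dual}
\end{align}
\end{subequations}
where $R\in\cd$. For $C=D=\br$ these are conditions of Sawyer's type \cite{Saw}. The equivalence of $\norm{T}$ and $\ft+\ft^*$ has been established
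\begin{itemize}
\item for $C=D=\br$ by Nazarov, Treil, and Volberg \cite{NTV99} when $p=q=2$, and by Lacey, Sawyer, and Uriarte-Tuero \cite{LSU} when $1<p\leq q<\infty$, with shorter proofs by Treil \cite{Tr} and Hyt\"onen \cite{Hy};
\item for a class of operators with $C=\br$ and $D=\ell^s$ by Scurry \cite{Sc} (see also Lai \cite{Lai});
\item for $1<p\leq q<\infty$ and lattices such that $C$ and $D^*$ have the Hardy--Littlewood property by H\"anninen \cite[Theorem 1.3]{H}.
\end{itemize}
A lattice $E$ has the Hardy--Littlewood property \cite{GMT} if the lattice maximal operator $f\mapsto\sup_Q\av{f}_Q1_Q$ is bounded on $L^p_E$, uniformly in $\cd$. The estimate in \cite{H} contains the norms of these operators for $C$ and $D^*$, and so it does not apply to $C=\ell^1$ or $D=c_0$, for example. Whether the property is needed was left open there, even for $\sigma=\omega$.

We show that it is not needed, and we determine the optimal estimate. For $t,t^*\geq0$, put
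\[
\Phi_{p,q}(t,t^*):=\min_{s\in\{p,q\}}(p't+t^*)^{1/s}(t+qt^*)^{1/s'}.
\]

\begin{theorem}[Optimal two-weight estimate for arbitrary Banach lattices]\label{thm:main}
Let $1<p\leq q<\infty$.
\begin{itemize}
\item[a)] For all Banach lattices $C,D$, all measures $\sigma,\omega$, and all positive coefficients,
\[
\max\{\ft,\ft^*\}\leq\norm{T}\leq22\,\Phi_{p,q}(\ft,\ft^*)\leq22\,(p'\ft+q\ft^*).
\]
\item[b)] For every $t,t^*>0$, there is an example with $C=D=\br$ and $d=1$ such that
\[
\ft\leq t,\qquad\ft^*\leq t^*,\qquad\norm{T}\geq\tfrac1{12}\,\Phi_{p,q}(t,t^*).
\]
\end{itemize}
\end{theorem}

Thus, as far as testing is concerned, general lattices are worse than the real line by at most an absolute factor. For $p=q$, the function $\Phi_{p,p}(t,t^*)$ is comparable to $p't+pt^*$; in the real-valued case, an upper bound of this order can be extracted from \cite{Tr}. For $p<q$, we have not found the optimal order in the literature even for $C=D=\br$.

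The main new tool is a factorization of averages (Lemma \ref{lem:fact}). For every $f\geq0$ with values in a Banach lattice $E$, there is a single function $u\in U_E$ such that, in the lattice order,
\begin{equation}\label{eq:introfact}
\av{f}^\mu_Q\leq\Big(\max_{P\supseteq Q}\av{\abs{f}_E}^\mu_P\Big)\av{u}^\mu_Q\qquad\text{for all }Q\in\cd.
\end{equation}
The first factor is controlled by the real-valued maximal function, and the second is an average of an admissible test function. No lattice maximal function appears. We obtain Theorem \ref{thm:main}a) by combining this with a parametrized form of Treil's \cite{Tr} splitting of the cubes.

Next, we turn to $q<p$. Here the conditions \eqref{eq:testing} are insufficient already for $C=D=\br$ \cite{HHL}. In that case, the boundedness has been characterized by Wolff potentials \cite{COV,Ta}, by sequential testing \cite{HHL}, and by a pair of maximal inequalities \cite{HV2}. The last approach has a counterpart for all lattices. Let $\fm$ and $\fm^*$ be the best constants in the \emph{maximal testing conditions}
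\begin{subequations}\label{eq:maxtesting}
\begin{align}
\big\|\max_Ra_R\abs{T_R(f\sigma)}_D\big\|_{L^q(\omega)}&\leq\fm\,\norm{f}_{L^\infty_C(\sigma)}\big\|\max_Ra_R1_R\big\|_{L^p(\sigma)},\label{eq:maxdirect}\\
\big\|\max_Ra_R\abs{T^*_R(g\omega)}_{C^*}\big\|_{L^{p'}(\sigma)}&\leq\fm^*\norm{g}_{L^\infty_{D^*}(\omega)}\big\|\max_Ra_R1_R\big\|_{L^{q'}(\omega)},
\end{align}
\end{subequations}
where $\{a_R\}$ ranges over all families of non-negative numbers.

\begin{theorem}[Testing characterization for all $p,q\in(1,\infty)$]\label{thm:range}
Let $p,q\in(1,\infty)$, and let $C,D$ be arbitrary Banach lattices. Then
\[
\max\{\fm,\fm^*\}\leq\norm{T}\leq p'q\,(\fm+\fm^*).
\]
If $p\leq q$, then $\fm=\ft$ and $\fm^*=\ft^*$.
\end{theorem}

In fact, the vector-valued problem reduces completely to the real-valued one, including when $q\leq1$. For $u\in U_C$ and $v\in U_{D^*}$, define non-negative numbers by
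\[
\lambda^{u,v}_Q:=\big(\lambda_Q\av{u}^\sigma_Q,\av{v}^\omega_Q\big).
\]
Put $k_q:=q$ if $q\geq1$, and $k_q:=\big(\frac{2-q}{1-q}\big)^{1/q}$ if $0<q<1$.

\begin{theorem}[Reduction to real-valued operators]\label{thm:scalar}
Let $1<p<\infty$ and $0<q<\infty$, and let $C,D$ be arbitrary Banach lattices. Then
\[
\frac{1}{p'k_q}\norm{T}\leq\sup_{u\in U_C,\ v\in U_{D^*}}\norm{T_{\lambda^{u,v}}(\,\cdot\,\sigma)}_{L^p(\sigma)\to L^q(\omega)}\leq p'k_q\norm{T}.
\]
\end{theorem}

Hence every two-sided estimate for the real-valued norm becomes one for $\norm{T}$ upon taking the supremum over $u$ and $v$. This applies to the results for $1<q<p$ quoted above, and to those of H\"anninen and Verbitsky \cite{HV1} for $q<1$.

Now let $\sigma=\omega=\mu$ and $p=q$. Let $\fb$ be the best constant in the \emph{endpoint testing condition}
\begin{equation}\label{eq:endpoint}
\norm{T_R(f\mu)}_{L^1_D(\mu)}\leq\fb\,\norm{f}_{L^\infty_C(\mu)}\,\mu(R),\qquad R\in\cd.
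\end{equation}
In \cite[Theorem 1.7]{H}, boundedness is deduced from \eqref{eq:endpoint} given the Hardy--Littlewood property, or a doubling measure, or testing on $L^t$ for a finite $t>p$. Question 6.2 of \cite{H} asks whether one can do without all of these. One can.

\begin{theorem}[Unweighted estimate with the best constant]\label{thm:unweighted}
Let $1<p<\infty$. For all Banach lattices $C,D$ and all measures $\mu$,
\[
\fb\leq\norm{T}_{L^p_C(\mu)\to L^p_D(\mu)}\leq pp'\,\fb.
\]
The constant $pp'$ is the smallest possible, even for $C=D=\br$.
\end{theorem}

In Section \ref{sec:cor}, we deduce a positive answer to the question on the lattice maximal operator at the end of \cite[Appendix A]{H}, and remove the Hardy--Littlewood property from the $A_\infty$ theorem of \cite{H}.

The remaining question, \cite[Question 6.1]{H}, asks whether constant test functions suffice when $C=D=\ell^2$ and the coefficients are symmetric matrices with non-negative entries. It is posed both for the operator and for the associated Carleson embedding. The answer to both is negative.

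\begin{theorem}[Constant test functions do not suffice]\label{thm:constant}
Let $n\geq4$ be a power of two. There are a finite family $\cd$ of dyadic intervals, symmetric positive semi-definite $n^2\times n^2$ matrices $A_Q$ with non-negative entries, and a function $f:\br\to\br^{n^2}$ with $\abs{f}=1_{[0,1)}$, such that for all dyadic intervals $R$ and all $\xi\in\br^{n^2}$,
\begin{align}
\Big\|\sum_{Q\subseteq R}\abs{Q}A_Q\Big\|&\leq27\abs{R},\label{eq:c1}\\
\Big\|\sum_{Q\subseteq R}A_Q\xi\,1_Q\Big\|_{L^2}&\leq6(1+\log n)\abs{\xi}\abs{R}^{1/2},\label{eq:c2}
\end{align}
whereas
\begin{equation}\label{eq:c3}
\Big\|\sum_QA_Q\av{f}_Q1_Q\Big\|_{L^2}\geq\sum_Q\abs{Q}\big(A_Q\av{f}_Q,\av{f}_Q\big)\geq(\log n-1)^2.
\end{equation}
Here the measure is Lebesgue measure, and the norm of $\br^{n^2}$ is Euclidean.
\end{theorem}

For matrices with entries of both signs, the failure of the embedding is due to Nazarov, Treil, and Volberg \cite{NTV97}, and the sharp logarithmic growth to Nazarov, Pisier, Treil, and Volberg \cite{NPTV}; see also Goldberg \cite{Go}. Our example adapts the construction of \cite{NPTV}, with the digits of a point in base $n$ in the role of the oscillating signs.

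\section{Preliminaries}

\subsection{Positivity and duality}
We refer to \cite[Chapter 1]{LT} for Banach lattices. The lattice absolute value satisfies $\abs{T_R(f\sigma)}\leq T_R(\abs{f}\sigma)$, and likewise for $T$, $T^*$, and $T_R^*$. So each of the inequalities above needs to be checked only for non-negative functions.

Every $e\in E_+$ is normed by a positive functional, namely the absolute value of any norming functional. Since $T(f\sigma)$ and $T^*(g\omega)$ are simple functions, it follows that, for $p,q\in(1,\infty)$, the norms of $T$ and $T^*$ both equal the supremum of
\begin{equation}\label{eq:form}
\begin{split}
\Lambda(f,g)&:=\sum_Q\Big(\lambda_Q\int_Qf\dsigma,\int_Qg\domega\Big)\\
&=\int\big(T(f\sigma),g\big)\domega=\int\big(f,T^*(g\omega)\big)\dsigma
\end{split}
\end{equation}
over $f,g\geq0$ with $\norm{f}_{L^p_C(\sigma)}=\norm{g}_{L^{q'}_{D^*}(\omega)}=1$. Each term of the sum is non-negative, and it increases when either integral increases in the lattice order. By \emph{symmetry} we mean the interchange of $(C,f,\sigma,p,T)$ and $(D^*,g,\omega,q',T^*)$ in \eqref{eq:form}.

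\subsection{Dyadic analysis}
We use Doob's inequality
\begin{equation}\label{eq:doob}
\norm{M^\mu h}_{L^p(\mu)}\leq p'\norm{h}_{L^p(\mu)},\qquad1<p\leq\infty.
\end{equation}

A family $a=\{a_Q\}$ of non-negative numbers is \emph{increasing} if $a_Q\geq a_P$ whenever $Q\subseteq P$. Let $\hat Q$ be the smallest cube of $\cd$ that strictly contains $Q$. Put $\Delta a_Q:=a_Q-a_{\hat Q}$, with $a_{\hat Q}:=0$ if there is no such cube, and $a^*:=\max_Qa_Q1_Q$. For increasing families $a,b$ and any numbers $\tau_Q$, telescoping gives
\begin{equation}\label{eq:parts}
\sum_R\Delta a_R1_R=a^*,\qquad\sum_Q\tau_Qa_Q=\sum_R\Delta a_R\sum_{Q\subseteq R}\tau_Q,
\end{equation}
and we have
\begin{equation}\label{eq:leibniz}
0\leq\Delta(ab)_R=a_R\Delta b_R+b_{\hat R}\Delta a_R\leq a_R\Delta b_R+b_R\Delta a_R.
\end{equation}

\section{Weighted characterizations}

In this section we prove Theorem \ref{thm:main}a), Theorem \ref{thm:range}, and Theorem \ref{thm:scalar}.

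\subsection{Factorization of averages}
For a non-doubling measure, the average of $f$ over a stopping cube can be arbitrarily large. Spreading the mass evenly over the parent cube, as in \cite{LMP} and \cite[Section 4]{H}, gives a function that is controlled in $L^t$ for $t<\infty$ but not in $L^\infty$. We spread the mass only over the room that smaller cubes have left free. Filling cubes from the bottom up is the idea in Lerner and Nazarov's proof \cite[Section 6]{LN} that Carleson families are sparse, a fact that goes back to Verbitsky \cite{V}.

\begin{lemma}[Factorization of averages]\label{lem:fact}
Let $E$ be a Banach lattice, $\cl$ a finite family of dyadic cubes, and $f:\br^d\to E_+$ locally $\mu$-integrable. Let $\{m_Q\}_{Q\in\cl}$ be increasing, with $m_Q\geq\av{\abs{f}_E}^\mu_Q$. Then there is a simple function $u\in U_E$ such that
\begin{equation}\label{eq:fact}
\int_Qf\dmu\leq m_Q\int_Qu\dmu\qquad\text{for all }Q\in\cl.
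\end{equation}
\end{lemma}

\begin{proof}
If $m_Q=0$, then both sides of \eqref{eq:fact} vanish, so we discard such cubes. Let $\ch(Q)$ consist of the maximal cubes of $\cl$ strictly contained in $Q$. Proceeding from smaller to larger cubes, we construct simple functions $u_Q:\br^d\to E_+$ and $w_Q:\br^d\to[0,1]$ with the following properties:
\begin{itemize}
\item[i)] $\abs{u_Q}_E\leq w_Q\leq1_Q$;
\item[ii)] $\int u_Q\dmu=m_Q^{-1}\int_Qf\dmu$ and $\int w_Q\dmu=m_Q^{-1}\int_Q\abs{f}_E\dmu$;
\item[iii)] $u_Q\geq u_{Q'}$ for every $Q'\in\ch(Q)$.
\end{itemize}
Suppose that this has been done for all $Q'\in\ch(Q)$, of which there may be none. Put
\[
\tilde u:=\sum_{Q'\in\ch(Q)}u_{Q'},\qquad\tilde w:=\sum_{Q'\in\ch(Q)}w_{Q'},\qquad\varphi:=\frac{1_Q}{m_Q}-\sum_{Q'\in\ch(Q)}\frac{1_{Q'}}{m_{Q'}}.
\]
The cubes $Q'$ are disjoint and $m_{Q'}\geq m_Q$. Hence $\abs{\tilde u}_E\leq\tilde w\leq1_Q$ and $\varphi\geq0$. By ii), the masses still to be placed are
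\begin{align*}
z&:=\frac1{m_Q}\int_Qf\dmu-\int\tilde u\dmu=\int\varphi f\dmu,\\
\zeta&:=\frac1{m_Q}\int_Q\abs{f}_E\dmu-\int\tilde w\dmu=\int\varphi\abs{f}_E\dmu.
\end{align*}
Thus $z\geq0$ and $\abs{z}_E\leq\zeta$. Since $\int_Q\abs{f}_E\dmu\leq m_Q\mu(Q)$, there is enough room:
\[
\zeta\leq\gamma:=\int(1_Q-\tilde w)\dmu.
\]
If $\gamma=0$, then $z=0$ and $\zeta=0$, and we take $u_Q:=\tilde u$ and $w_Q:=\tilde w$. Otherwise we take
\[
u_Q:=\tilde u+\frac{z}{\gamma}(1_Q-\tilde w),\qquad w_Q:=\tilde w+\frac{\zeta}{\gamma}(1_Q-\tilde w).
\]
In both cases i)--iii) hold.

Finally, let $u$ be the sum of the $u_Q$ over the maximal cubes of $\cl$. Then $u\in U_E$ by i), and $1_Qu\geq u_Q$ for every $Q\in\cl$ by iii). Now \eqref{eq:fact} follows from ii).
\end{proof}

The smallest admissible choice, $m_Q=\max_{P\supseteq Q}\av{\abs{f}_E}_P^\mu$ with $\cl=\cd$, gives \eqref{eq:introfact}. We call it the \emph{canonical} choice. It satisfies $m^*=M^\mu\abs{f}_E$, and therefore
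\begin{equation}\label{eq:canonical}
\int_Qf\dmu\leq\av{u}^\mu_Q\int_QM^\mu\abs{f}_E\dmu.
\end{equation}

\subsection{Proof of the two-weight estimate}
Let $1<p\leq q<\infty$. Fix $f,g\geq0$ with $\norm{f}_{L^p_C(\sigma)}=\norm{g}_{L^{q'}_{D^*}(\omega)}=1$, and put
\[
\alpha_Q:=\sigma(Q)\big(\av{\abs{f}_C}^\sigma_Q\big)^p,\qquad\beta_Q:=\omega(Q)\big(\av{\abs{g}_{D^*}}^\omega_Q\big)^{q'}.
\]
Both numbers are at most $1$, by H\"older's inequality. For $\cl\subseteq\cd$, let $\Lambda_\cl$ be the part of the sum \eqref{eq:form} taken over $\cl$. The next lemma follows the scheme of \cite{Tr}.

\begin{lemma}[The part controlled by direct testing]\label{lem:half}
Let $K>0$, $s\in[p,q]$, and $\cl:=\{Q\in\cd:0<K\beta_Q\leq\alpha_Q\}$. Then
\[
\Lambda_\cl\leq4e\,\ft\,(p')^{1/s}(1+p'/K)^{1/s'}.
\]
\end{lemma}

\begin{proof}
First, we choose principal cubes within $\cl$. The family $\cf$ starts from the maximal cubes of $\cl$. The children $\ch_\cf(F)$ of $F\in\cf$ are the maximal cubes $F'\in\cl$ with $F'\subsetneq F$ and $\av{\abs{f}_C}^\sigma_{F'}>2\av{\abs{f}_C}^\sigma_F$. The sets $E(F):=F\setminus\bigcup_{F'\in\ch_\cf(F)}F'$ are disjoint, and $\sigma(F)\leq2\sigma(E(F))$. By \eqref{eq:doob} and the inequality $(p')^{p-1}\leq e$,
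\begin{equation}\label{eq:S}
S:=\sum_{F\in\cf}\alpha_F\leq2\int(M^\sigma\abs{f}_C)^p\dsigma\leq2(p')^p\leq2ep'.
\end{equation}

Next, we replace $f$ and $g$. For $Q\in\cl$, let $\pi(Q)$ be the smallest cube of $\cf$ containing $Q$. The numbers $m_Q:=2\av{\abs{f}_C}^\sigma_{\pi(Q)}$ satisfy the assumptions of Lemma \ref{lem:fact}. Let $u\in U_C$ be the resulting function, and put
\[
g_F:=g1_{E(F)}+\sum_{F'\in\ch_\cf(F)}\av{g}^\omega_{F'}1_{F'},\qquad\gamma_F:=\norm{g_F}^{q'}_{L^{q'}_{D^*}(\omega)}.
\]
If $\pi(Q)=F$, then each $F'\in\ch_\cf(F)$ is either contained in $Q$ or disjoint from it, so $\int_Qg\domega=\int_Qg_F\domega$. By \eqref{eq:fact}, positivity, and \eqref{eq:direct},
\[
\Lambda_\cl\leq\sum_{F\in\cf}2\av{\abs{f}_C}^\sigma_F\int\big(T_F(u\sigma),g_F\big)\domega\leq2\ft\sum_{F\in\cf}\alpha_F^{1/p}\gamma_F^{1/q'}.
\]

Finally, we sum over $F$. We have
\[
\gamma_F\leq\int_{E(F)}\abs{g}^{q'}_{D^*}\domega+\sum_{F'\in\ch_\cf(F)}\beta_{F'}\leq\int_F\abs{g}^{q'}_{D^*}\domega\leq1.
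\]
Since $\cf\subseteq\cl$, the first of these inequalities also gives $\sum_F\gamma_F\leq1+S/K$. Because $\alpha_F,\gamma_F\leq1$, $s\geq p$, and $s'\geq q'$, we obtain
\[
\sum_{F\in\cf}\alpha_F^{1/p}\gamma_F^{1/q'}\leq\sum_{F\in\cf}\alpha_F^{1/s}\gamma_F^{1/s'}\leq S^{1/s}(1+S/K)^{1/s'}.
\]
The claim now follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}a)]
The lower bound holds because $0\leq T_R(f\sigma)\leq T(1_Rf\sigma)$ for $f\geq0$, and similarly for $T^*$.

If $\ft=0$ or $\ft^*=0$, then testing on constants shows that $\lambda_R=0$ whenever $\sigma(R)\omega(R)>0$, so $\norm{T}=0$. Otherwise, put $K:=p'\ft/(q\ft^*)$. Every cube that contributes to $\Lambda(f,g)$ belongs to the family $\cl$ of Lemma \ref{lem:half} or to $\cl^*:=\{Q:0<\alpha_Q/K\leq\beta_Q\}$. The lemma and its symmetric version, in which $(p,q,s,K)$ becomes $(q',p',s',1/K)$, give
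\begin{align*}
\Lambda_\cl&\leq4e\,\ft\,(p')^{1/s}(1+p'/K)^{1/s'}=4e\,(p'\ft)^{1/s}(\ft+q\ft^*)^{1/s'},\\
\Lambda_{\cl^*}&\leq4e\,\ft^*q^{1/s'}(1+qK)^{1/s}=4e\,(p'\ft+\ft^*)^{1/s}(q\ft^*)^{1/s'}.
\end{align*}
Hence $\norm{T}\leq8e\,\Phi_{p,q}(\ft,\ft^*)$, and $8e<22$. The last inequality of the theorem holds because both $p'\ft+\ft^*$ and $\ft+q\ft^*$ are at most $p'\ft+q\ft^*$.
\end{proof}

\subsection{Proof of the characterization for all $p,q\in(1,\infty)$}\label{sec:range}
Let $f,g\geq0$. Apply Lemma \ref{lem:fact} with the canonical choice to $(f,\sigma)$ and to $(g,\omega)$. This gives $u\in U_C$, $v\in U_{D^*}$, and increasing families $a,b$ with $a^*=M^\sigma\abs{f}_C$ and $b^*=M^\omega\abs{g}_{D^*}$. Put
\[
\tau_Q:=\Big(\lambda_Q\int_Qu\dsigma,\int_Qv\domega\Big),\qquad\tau(R):=\sum_{Q\subseteq R}\tau_Q.
\]
By \eqref{eq:fact} and \eqref{eq:parts},
\begin{equation}\label{eq:key}
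\Lambda(f,g)\leq\sum_Q\tau_Qa_Qb_Q=\sum_R\Delta(ab)_R\,\tau(R).
\end{equation}
Moreover, $\tau(R)=\int(T_R(u\sigma),v)\domega=\int(u,T_R^*(v\omega))\dsigma$, so that
\begin{equation}\label{eq:tau}
\tau(R)\leq\int_R\abs{T_R(u\sigma)}_D\domega,\qquad\tau(R)\leq\int_R\abs{T^*_R(v\omega)}_{C^*}\dsigma.
\end{equation}
A similar telescoping is used for real-valued operators in \cite{HV2}.

\begin{proof}[Proof of Theorem \ref{thm:range}]
For $f\geq0$ and any $a_R\geq0$, we have $a_RT_R(f\sigma)\leq T(a^*f\sigma)$. This proves $\fm\leq\norm{T}$, and $\fm^*\leq\norm{T}$ is symmetric.

For the upper bound, we insert \eqref{eq:leibniz} into \eqref{eq:key}. By \eqref{eq:tau} and \eqref{eq:parts},
\[
\sum_Ra_R\,\Delta b_R\,\tau(R)\leq\int b^*\max_Ra_R\abs{T_R(u\sigma)}_D\domega\leq\fm\norm{a^*}_{L^p(\sigma)}\norm{b^*}_{L^{q'}(\omega)}.
\]
Symmetrically, $\sum_Rb_R\,\Delta a_R\,\tau(R)\leq\fm^*\norm{a^*}_{L^p(\sigma)}\norm{b^*}_{L^{q'}(\omega)}$. By \eqref{eq:doob}, we conclude that $\norm{T}\leq p'q(\fm+\fm^*)$.

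Now let $p\leq q$; by symmetry it suffices to prove $\fm=\ft$. Families $a$ supported on one cube show that $\ft\leq\fm$. Conversely, let $f\in U_C$ and $a_R\geq0$. For $t>0$, let $\mathcal R_t$ consist of the maximal cubes with $a_R>t$, and put
\[
V_t:=\sum_{R\in\mathcal R_t}\abs{T_R(f\sigma)}_D,\qquad\psi(t):=\sigma(\{a^*>t\})=\sum_{R\in\mathcal R_t}\sigma(R).
\]
By disjointness, \eqref{eq:direct}, and $q\geq p$, we have $\int V_t^q\domega\leq\ft^q\psi(t)^{q/p}$. Also $\abs{T_R(f\sigma)}_D\leq V_t$ whenever $t<a_R$. Hence
\[
\int\max_Ra_R^q\abs{T_R(f\sigma)}_D^q\domega\leq\int_0^\infty qt^{q-1}\int V_t^q\domega\,\mathrm{d}t\leq\ft^q\int_0^\infty qt^{q-1}\psi(t)^{q/p}\,\mathrm{d}t.
\]
As $\psi$ is decreasing, $G(t):=\int_0^tpr^{p-1}\psi(r)\,\mathrm{d}r\geq t^p\psi(t)$. So the last integrand is at most $(G^{q/p})'(t)$ for almost every $t$, and the integral is at most $G(\infty)^{q/p}=\norm{a^*}_{L^p(\sigma)}^q$.
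\end{proof}

\begin{remark}
For $q<p$, the sequential testing condition of \cite{HHL} bounds the $\ell^r$ norm, $1/r=1/q-1/p$, of the ratios $\norm{T_R(1\sigma)}_{L^q(\omega)}/\sigma(R)^{1/p}$ along sparse families. Its literal analogue is not necessary for lattice-valued operators. Let $\cd=\{[0,2^{-k})\}_{k=1}^n$, let $\sigma$ be Lebesgue measure and $\omega=\delta_0$, and let $T(f\sigma):=\{\abs{Q}^{-1/p'}\int_Qf\dsigma\,1_Q\}_Q$, with values in $\ell^\infty(\cd)$. Then $\norm{T}\leq1$, while $\cd$ is sparse and each of the $n$ ratios equals $1$.
\end{remark}

\subsection{Proof of the reduction to real-valued operators}

\begin{lemma}[Norm of a positive dyadic sum]\label{lem:sum}
Let $0<q<\infty$ and $\rho_Q\in D_+$. Put $\rho:=\sum_Q\rho_Q1_Q$, $X:=\abs{\rho}_D$, and $Y_v:=\sum_Q(\rho_Q,\av{v}^\omega_Q)1_Q$. Then
\[
k_q^{-1}\norm{X}_{L^q(\omega)}\leq\sup_{v\in U_{D^*}}\norm{Y_v}_{L^q(\omega)}\leq k_q\norm{X}_{L^q(\omega)}.
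\]
\end{lemma}

\begin{proof}
First, let $q\geq1$. Given $g\geq0$, choose $v$ by \eqref{eq:canonical}. Then
\[
\int(\rho,g)\domega\leq\int Y_v\,M^\omega\abs{g}_{D^*}\domega\leq q\norm{Y_v}_{L^q(\omega)}\norm{g}_{L^{q'}_{D^*}(\omega)}.
\]
Conversely, for any $v\in U_{D^*}$ and any real-valued $h\geq0$,
\begin{align*}
\int Y_vh\domega&=\sum_Q\Big(\rho_Q,\av{h}^\omega_Q\int_Qv\domega\Big)\\
&\leq\int(\rho,vM^\omega h)\domega\leq q\norm{X}_{L^q(\omega)}\norm{h}_{L^{q'}(\omega)}.
\end{align*}
Both inequalities follow by duality.

Next, let $q<1$. We argue as in the proof of Burkholder's concave function inequality \cite{Bu}. Fix $v\in U_{D^*}$ and $t>0$, and let $\mathcal A:=\{Q:\abs{\sum_{P\supseteq Q}\rho_P}_D\leq t\}$. This family contains every cube of $\cd$ that contains one of its members, so $\abs{\sum_{Q\in\mathcal A}\rho_Q1_Q}_D\leq\min\{X,t\}$. The non-negative function $\sum_{Q\in\mathcal A}(\rho_Q,\av{v}^\omega_Q)1_Q$ equals $Y_v$ on $\{X\leq t\}$, and its integral is $\int(\sum_{Q\in\mathcal A}\rho_Q1_Q,v)\domega$. By Chebyshev's inequality,
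\begin{equation}\label{eq:lenglart}
\omega(\{Y_v>t\})\leq\omega(\{X>t\})+\frac1t\int\min\{X,t\}\domega.
\end{equation}
Integrating against $qt^{q-1}\,\mathrm{d}t$ gives $\int Y_v^q\domega\leq(1+\frac1{1-q})\int X^q\domega$.

For the converse, choose a simple $v\in U_{D^*}$ with $(\rho,v)=X$ pointwise. Let $\mathcal B:=\{Q:\sum_{P\supseteq Q}(\rho_P,\av{v}^\omega_P)\leq t\}$. The non-negative function $\sum_{Q\in\mathcal B}(\rho_Q,v)1_Q$ equals $X$ on $\{Y_v\leq t\}$, and its integral is
\[
\int\sum_{Q\in\mathcal B}(\rho_Q,\av{v}^\omega_Q)1_Q\domega\leq\int\min\{Y_v,t\}\domega.
\]
So \eqref{eq:lenglart} holds with $X$ and $Y_v$ interchanged, and we integrate as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
For $u\in U_C$ and a real-valued $h\geq0$, put $\rho_Q:=\lambda_Q\av{u}^\sigma_Q\int_Qh\dsigma$. In the notation of Lemma \ref{lem:sum}, we have $Y_v=T_{\lambda^{u,v}}(h\sigma)$.

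Given $f\geq0$, take $h:=M^\sigma\abs{f}_C$, and $u$ as in \eqref{eq:canonical}. Then $0\leq T(f\sigma)\leq\rho$, and the first inequality follows from Lemma \ref{lem:sum} and \eqref{eq:doob}.

Given any $u$ and $h$, we have $\av{u}^\sigma_Q\int_Qh\dsigma=\av{h}^\sigma_Q\int_Qu\dsigma\leq\int_QuM^\sigma h\dsigma$. Hence $0\leq\rho\leq T((uM^\sigma h)\sigma)$, and the second inequality follows in the same way.
\end{proof}

\section{Unweighted characterization}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:unweighted}]
H\"older's inequality gives $\fb\leq\ft\leq\norm{T}$. For the upper bound, we use the notation of Section \ref{sec:range}. By \eqref{eq:tau} and \eqref{eq:endpoint}, we have $\tau(R)\leq\fb\mu(R)$. The family $ab$ is increasing and $(ab)^*\leq a^*b^*$. Therefore, by \eqref{eq:key}, \eqref{eq:parts}, and \eqref{eq:doob},
\[
\Lambda(f,g)\leq\fb\sum_R\Delta(ab)_R\,\mu(R)\leq\fb\int a^*b^*\dmu\leq pp'\,\fb\norm{f}_{L^p_C(\mu)}\norm{g}_{L^{p'}_{D^*}(\mu)}.\qedhere
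\]
\end{proof}

The sharpness of $pp'$ is proved in Section \ref{sec:sharp}.

\section{Corollaries}\label{sec:cor}

Let $\bar M^\mu f:=\sup_Q\av{f}^\mu_Q1_Q$ be the lattice maximal operator, and let $\bar M^\mu_R$ be its restriction to the cubes $Q\subseteq R$. For Lebesgue measure, its boundedness is characterized by endpoint testing; see \cite{GMT} and \cite[Appendix A]{H}. The same is true for every measure.

\begin{corollary}[Endpoint testing for the lattice maximal operator]
Let $E$ be a Banach lattice and $1<p<\infty$. Let $\mathfrak N$ be the best constant in
\[
\norm{\bar M^\mu_Rf}_{L^1_E(\mu)}\leq\mathfrak N\,\norm{f}_{L^\infty_E(\mu)}\,\mu(R),\qquad R\in\cd.
\]
Then $\mathfrak N\leq\norm{\bar M^\mu}_{L^p_E(\mu)\to L^p_E(\mu)}\leq pp'\,\mathfrak N$.
\end{corollary}

\begin{proof}
Since $\abs{\bar M^\mu_Rf}\leq\bar M^\mu_R\abs{f}$, and likewise for $\bar M^\mu$, only $f\geq0$ matter. Let $C:=E$, and let $D:=E^\cd$ with the coordinatewise order and the norm $\abs{\sup_Q\abs{z_Q}}_E$. This is a Banach lattice. Define the positive coefficients $\lambda_Q$ by $T(f\mu):=\{\av{f}^\mu_Q1_Q\}_Q$. For $f\geq0$, we have $\abs{T(f\mu)}_D=\abs{\bar M^\mu f}_E$ and $\abs{T_R(f\mu)}_D=\abs{\bar M_R^\mu f}_E$. Now apply Theorem \ref{thm:unweighted}.
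\end{proof}

Next, let $[\sigma]_{A_\infty(\omega)}:=\sup_R\sigma(R)^{-1}\int\max_{Q\subseteq R}\frac{\sigma(Q)}{\omega(Q)}1_Q\domega$.

\begin{corollary}[$A_\infty$ measures and arbitrary lattices]
Let $1<p\leq q<\infty$, and let $\fb$ be the best constant in
\[
\int\big(T_R(u\sigma),v\big)\domega\leq\fb\,\sigma(R)^{1/p}\omega(R)^{1/q'},\qquad R\in\cd,\ u\in U_C,\ v\in U_{D^*}.
\]
Then, for all Banach lattices $C$ and $D$,
\[
\fb\leq\norm{T}\lesssim_{p,q}\big([\sigma]_{A_\infty(\omega)}^{1/p}+[\omega]_{A_\infty(\sigma)}^{1/q'}\big)\fb.
\]
\end{corollary}

\begin{proof}
For $C=D=\br$ this is \cite[Theorem 1.5]{H}. The constant $\fb$ of $T_{\lambda^{u,v}}$ is at most that of $T_\lambda$, because $\sum_{Q\subseteq R}\lambda^{u,v}_Q\sigma(Q)\omega(Q)=\int(T_R(u\sigma),v)\domega$. So the upper bound follows from Theorem \ref{thm:scalar}. The lower bound is immediate.
\end{proof}

\section{Optimality of the constants and of the testing conditions}

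\subsection{Sharpness of the constants}\label{sec:sharp}
All the examples here are of Hardy type, with $C=D=\br$. Fix $1<p\leq q<\infty$ and numbers $a,b>0$. Let $Q_k:=[0,2^{-k})$, and choose measures on $[0,1)$ with
\[
\sigma(Q_k)=e^{-ak},\qquad\omega(Q_k)=e^{-bk},\qquad k\geq0.
\]
Let $\cd:=\{Q_0,\dots,Q_n\}$ and $\lambda_{Q_k}:=e^{\kappa k}$, where $\kappa:=a/p'+b/q$.

\begin{lemma}[Estimates for the chain]\label{lem:chain}
For every $n$,
\begin{gather}
\ft\leq\frac1{1-e^{-a/p}},\qquad\ft^*\leq\frac1{1-e^{-b/q'}},\label{eq:ch1}\\
\ft\leq\frac1{(1-e^{-aq/p})^{1/q}}+\frac{e^{-b/q}}{1-e^{-a/p}}.\label{eq:ch2}
\end{gather}
Moreover,
\begin{equation}\label{eq:ch3}
\liminf_{n\to\infty}\norm{T}\geq\frac1{1-e^{-\kappa}}\Big(\frac{1-e^{-b}}{1-e^{-aq/p'}}\Big)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to test on the function $1$, for which
\[
T_{Q_m}(1\sigma)=\sum_{k=m}^n\sigma(Q_k)^{1/p}\omega(Q_k)^{-1/q}1_{Q_k}.
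\]
The triangle inequality gives the first bound in \eqref{eq:ch1}, and the second is symmetric. For \eqref{eq:ch2}, write $1_{Q_k}=1_{Q_k\setminus Q_{k+1}}+1_{Q_{k+1}}$. Use disjointness for the sum of the first terms, and the triangle inequality for the sum of the second terms.

For \eqref{eq:ch3}, take $f=1_{Q_n}$. On $Q_{n-i}\setminus Q_{n-i+1}$, where $0\leq i\leq n$, we have $T(f\sigma)=e^{-an}\sum_{k=0}^{n-i}e^{\kappa k}$. Hence
\[
\frac{\norm{T(f\sigma)}^q_{L^q(\omega)}}{\norm{f}_{L^p(\sigma)}^q}\geq(1-e^{-b})\sum_{i=0}^ne^{-aqi/p'}\Big(\sum_{l=0}^{n-i}e^{-\kappa l}\Big)^q,
\]
and Fatou's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}b)]
Passing to the adjoint replaces $(p,q,t,t^*)$ by $(q',p',t^*,t)$ and leaves $\Phi$ unchanged. So we may assume that $qt^*\leq p't$. Then
\begin{equation}\label{eq:phi}
\Phi_{p,q}(t,t^*)\leq(2p't)^{1/q}(t+qt^*)^{1/q'}.
\end{equation}
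We use twice that $r^{-1/r}\geq e^{-1/e}>2/3$ for $r\geq1$.

\emph{Case 1: $qt^*\leq2t$.} By \eqref{eq:phi}, $\Phi_{p,q}(t,t^*)\leq3(p')^{1/q}t$. As $b\to\infty$, the bound \eqref{eq:ch2} for $\ft$, the bound \eqref{eq:ch1} for $\ft^*$, and the right side of \eqref{eq:ch3} tend respectively to
\[
A:=(1-e^{-aq/p})^{-1/q},\qquad1,\qquad B:=(1-e^{-aq/p'})^{-1/q}.
\]
As $a\to0$, we have $A\to\infty$ and $B/A\to(p'/p)^{1/q}>\frac23(p')^{1/q}$, since $p^{1/q}\leq p^{1/p}$. Fix $a$ so small that $t/A<t^*$ and $B/A>\frac23(p')^{1/q}$. Multiply the coefficients by $3t/(4A)$, and choose first $b$ and then $n$ large. We obtain $\ft\leq t$, $\ft^*\leq t^*$, and
\[
\norm{T}\geq\tfrac12(p')^{1/q}t\geq\tfrac16\Phi_{p,q}(t,t^*).
\]

\emph{Case 2: $2t<qt^*\leq p't$.} Now $p<2$, and \eqref{eq:phi} gives $\Phi_{p,q}(t,t^*)\leq2(p't)^{1/q}(qt^*)^{1/q'}$. Take $a:=2\eta/t$ and $b:=2q'\eta/t^*$, and multiply the coefficients by $\eta>0$. As $\eta\to0$, the bounds \eqref{eq:ch1}, multiplied by $\eta$, tend to $pt/2<t$ and $t^*/2<t^*$. Put $x:=2q'/(qt^*)$ and $y:=2/(p't)$, so that $y\leq x$ and $\kappa=\eta(x+y)$. The right side of \eqref{eq:ch3}, multiplied by $\eta$, tends to
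\[
\frac{(x/y)^{1/q}}{x+y}\geq\frac{1}{2x^{1/q'}y^{1/q}}=\frac{(p't)^{1/q}(qt^*)^{1/q'}}{4(q')^{1/q'}}>\frac1{12}\Phi_{p,q}(t,t^*).
\]
It remains to choose first $\eta$ small and then $n$ large.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:unweighted}]
Take $p=q$, $a=b$, and $\sigma=\omega=\mu$. Then $\lambda_{Q_k}=1/\mu(Q_k)$ and $\fb\leq(1-e^{-a})^{-1}$. Let
\[
f:=\sum_{j=0}^ne^{aj/p}1_{Q_j\setminus Q_{j+1}},\qquad g:=\sum_{j=0}^ne^{aj/p'}1_{Q_j\setminus Q_{j+1}}.
\]
We have $\norm{f}_{L^p(\mu)}\norm{g}_{L^{p'}(\mu)}=(n+1)(1-e^{-a})$ and
\[
\Lambda(f,g)=(1-e^{-a})^2\sum_{k=0}^n\Big(\sum_{l=0}^{n-k}e^{-al/p'}\Big)\Big(\sum_{l=0}^{n-k}e^{-al/p}\Big).
\]
Therefore
\[
\liminf_{n\to\infty}\frac{\norm{T}}{\fb}\geq\frac{(1-e^{-a})^2}{(1-e^{-a/p'})(1-e^{-a/p})},
\]
and the right side tends to $pp'$ as $a\to0$.
\end{proof}

\subsection{Failure of testing on constant functions}

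\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $\cd_k$ consist of the dyadic subintervals of $[0,1)$ of length $n^{-k}$, and let $\cd:=\cd_1\cup\dots\cup\cd_n$. Denote by $x_1,x_2,\ldots$ the digits of $x\in[0,1)$ in base $n$. Let $\{e_{j,i}:1\leq j\leq n,\ 0\leq i<n\}$ be the standard basis of $\br^{n^2}$. For $Q\in\cd_k$, the digits $x_1,\dots,x_k$ are constant on $Q$, and we define
\[
h_Q:=\sum_{j=1}^k\frac{e_{j,x_j}}{k-j+1},\qquad A_Q\xi:=(\xi,h_Q)h_Q.
\]
Let $f(x):=n^{-1/2}\sum_{j=1}^ne_{j,x_j}$ on $[0,1)$, and $f:=0$ elsewhere. Write $H_k:=\sum_{j=1}^k1/j$.

First, we check \eqref{eq:c3}. Its first inequality is the Cauchy--Schwarz inequality. For $Q\in\cd_k$, we have $(\av{f}_Q,h_Q)=n^{-1/2}H_k$. Hence
\[
\sum_Q\abs{Q}\big(A_Q\av{f}_Q,\av{f}_Q\big)=\frac1n\sum_{k=1}^nH_k^2\geq\Big(\frac{\log n!}{n}\Big)^2\geq(\log n-1)^2.
\]

Next, we check \eqref{eq:c1} and \eqref{eq:c2}. By decomposing into the maximal intervals of $\cd$ contained in $R$, we may assume that $R\in\cd_m$ for some $m$. For $x\in R$ and $m\leq k\leq n$, let $Q_k(x)$ be the interval of $\cd_k$ containing $x$, and put
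\[
c_k(x):=(\xi,h_{Q_k(x)})=\sum_{j\leq m}\frac{\xi_{j,x_j}}{(k-m)+(m-j)+1}+\sum_{m<j\leq k}\frac{\xi_{j,x_j}}{k-j+1}.
\]
As a sequence in $k$, the first sum has $\ell^2$ norm at most $\pi\abs{\xi}$, by Hilbert's inequality. The second has $\ell^2$ norm at most $H_n(\sum_{j>m}\xi_{j,x_j}^2)^{1/2}$, by Young's convolution inequality. Each digit $x_j$ with $j>m$ is uniformly distributed on $R$, so the average of $\sum_{j>m}\xi_{j,x_j}^2$ over $R$ is at most $\abs{\xi}^2/n$. Since $H_n\leq1+\log n\leq2\sqrt n$, we obtain
\begin{equation}\label{eq:ck}
\sum_{Q\subseteq R}\abs{Q}(A_Q\xi,\xi)=\int_R\sum_{k=m}^nc_k(x)^2\,\mathrm{d}x\leq(\pi+2)^2\abs{\xi}^2\abs{R}.
\end{equation}
This proves \eqref{eq:c1}.

Finally, at a point $x\in R$,
\[
\sum_{Q\subseteq R}A_Q\xi\,1_Q(x)=\sum_{j=1}^ne_{j,x_j}\sum_{k=\max\{j,m\}}^n\frac{c_k(x)}{k-j+1}.
\]
By Young's inequality, this vector has norm at most $H_n(\sum_kc_k(x)^2)^{1/2}$. Now \eqref{eq:c2} follows from \eqref{eq:ck}.
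\end{proof}

\subsection{What remains open}
We have not determined the best absolute constant in Theorem \ref{thm:main}. In particular, we do not know whether $\norm{T}\leq p'\ft+q\ft^*$ always holds. For $q<p$, we make no claim that the constant in Theorem \ref{thm:range} is optimal. For $q<1$, Theorem \ref{thm:scalar} is a reduction rather than an explicit criterion; finding such a criterion for real-valued operators is a problem raised in \cite{HV2}.

\end{document}
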